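\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vn}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

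\begin{document}

\title{A short proof of the Lagrangian form of the rate function for
independent Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraaij showed that the large deviation rate function for the flow of empirical
distributions of independent Feller processes on a locally compact space is an
initial entropy plus the integral of a Lagrangian. We give an elementary proof
of this theorem.

We compare the two sides along one fixed trajectory. A Riemann sum lemma
converts bounds on the non-linear semigroup into bounds on its generator and
back, and Lebesgue's theorem on monotone functions then produces the velocity
of the trajectory. The comparison uses no control problem, change of measure or
compactness argument.

The assumptions on the core of the generator can be weakened as a result. We
illustrate this with jump processes with unbounded rates.
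\end{abstract}

\section{Introduction}

For diffusion processes, it has been known since the work of Dawson and
G\"artner \cite{DG87} that the empirical distribution of many copies follows an
atypical trajectory $\nu$ at an exponential cost of the form
\begin{equation} \label{eqn:intro}
I(\nu) = I_0(\nu(0)) + \int_0^\infty \cL(\nu(s),\dot\nu(s))\,\dd s .
\end{equation}
Versions for jump processes are found in \cite{DjKa95,Le95}. The related problem
of minimising entropy under a given flow of marginals is studied in \cite{CL96},
and Redig and Wang \cite{RW13} computed the Lagrangian for several classes of
processes. Kraaij \cite[Theorem 2.8]{Kr18} proved \eqref{eqn:intro} for
independent copies of any Feller process on a locally compact space whose
generator $A$ has a suitable core. There, $\cL$ is the Legendre transform of
$Hf = e^{-f}Ae^f$.

\smallskip

Sanov's theorem gives the rate function as a supremum, over partitions of time,
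of sums of two-time costs $I_t$. The difficulty is to turn this supremum into an
integral. The proof in \cite{Kr18}, which is the only one we know of in this
generality, follows the control theoretic method of Feng and Kurtz
\cite[Chapter 8]{FK06}. It shows that $I_t$ is the least action of a trajectory
with given end points, by identifying the semigroup $V(t)$ generated by $H$ with
a Nisio semigroup. This takes a resolvent approximation, an approximation in
entropy of Doob transforms by Girsanov transforms, and a compactness theorem for
trajectories based on occupation measures on a Souslin space. The Nisio
semigroup is also the route to action integrals in later work on other models,
such as \cite{PS19,DCK22}.

\smallskip

Our proof keeps $\nu$ fixed and never constructs another trajectory. Let $F(t)$
be the supremum over partitions of $[0,t]$. A Riemann sum shows that every $f$
in the core satisfies
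\begin{equation} \label{eqn:intro_key}
\ip{f}{\nu(b)-\nu(a)} - \int_a^b \ip{Hf}{\nu(s)}\,\dd s \leq F(b)-F(a).
\end{equation}
The function $F$ is monotone and does not depend on $f$. At almost every time we
can therefore differentiate \eqref{eqn:intro_key} for all $f$ at once. This
gives both the existence of $\dot\nu$ and the bound $\cL(\nu,\dot\nu)\leq F'$. A
second Riemann sum gives the opposite inequality. In this way we avoid the
interchange of limit and supremum in the formal argument of
\cite[Remark 2.10]{Kr18}.

\smallskip

Several ingredients have precedents. Testing a trajectory against
$s \mapsto V(b-s)f$ is done for diffusions in \cite[Section 4]{DG87}, and is the
usual Hamilton--Jacobi duality argument of optimal and entropic transport, see
\cite{GT20} and the references there. A derivative is built from countably many
test functions in \cite[Lemma 4.2]{DG87}. Scaling the test function to get
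absolute continuity is familiar from Mogulskii's theorem
\cite[Lemma 5.1.6]{DZ98}. The facts in Lemma \ref{lemma:semigroup} also appear in
\cite[Section 3.1]{Kr18}. Our contribution is the observation that
\eqref{eqn:intro_key}, in which $f$ does not depend on time, suffices to combine
these ideas for a general Feller process. All steps are proved below from
textbook results.

\smallskip

Section \ref{section:results} contains the setting and the statements. Section
\ref{section:operators} has three short lemmas on $V(t)$ and $H$, from which the
main theorem is derived in Section \ref{section:proof}. Examples are discussed
in Section \ref{section:examples}. To keep the paper self-contained, we prove the
underlying large deviation principle in Appendix \ref{section:appendix}.

\section{Preliminaries and main results} \label{section:results}

Let $E$ be a Polish space. We write $B_b(E)$ and $C_b(E)$ for the bounded Borel
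and bounded continuous functions, with supremum norm $\vn{\cdot}$. The spaces
$\cM(E)$ and $\cP(E)$ of finite signed measures and of probability measures
carry the weak topology induced by $C_b(E)$, and $\ip{f}{\mu} = \int f\,\dd\mu$.
The relative entropy is $R(\mu\,|\,\rho) = \int\log\frac{\dd\mu}{\dd\rho}\,\dd\mu$
if $\mu\ll\rho$, and $\infty$ otherwise. With $\bR^+=[0,\infty)$, the Skorokhod
space of $E$ valued c\`adl\`ag paths is $D_E(\bR^+)$, and $C_E(\bR^+)$ is its
subset of continuous paths.

Let $X$ be a time-homogeneous Markov process with law $\PR$ on $D_E(\bR^+)$,
initial law $\PR_0$ and transition operators
$S(t)f(x)=\bE[f(X(t))\,|\,X(0)=x]$. In particular $S(t)1=1$. For independent
copies $X^1,X^2,\dots$ of $X$, put
\begin{equation*}
L_n := \Big(\frac1n\sum_{i=1}^n\delta_{X^i(t)}\Big)_{t\geq0}
\in D_{\cP(E)}(\bR^+).
\end{equation*}
Set $V(t)f:=\log S(t)e^f$. For $\mu_1,\mu_2\in\cP(E)$ and
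$\nu\in C_{\cP(E)}(\bR^+)$, define
\begin{align}
I_t(\mu_2\,|\,\mu_1) &:= \sup_{f\in C_b(E)}
\big\{\ip{f}{\mu_2}-\ip{V(t)f}{\mu_1}\big\}, \label{eqn:def_It}\\
J(\nu) &:= \sup_{0=t_0<\dots<t_k}\ \sum_{i=1}^k
I_{t_i-t_{i-1}}(\nu(t_i)\,|\,\nu(t_{i-1})). \label{eqn:def_J}
\end{align}
The choice $f=0$ shows that $I_t\geq0$. The following preliminary result,
cf.\ \cite[Theorem 2.1]{Kr18}, is proved in Appendix \ref{section:appendix}.

\begin{theorem} \label{theorem:LDP}
Suppose that $\PR[X(t)=X(t-)]=1$ for all $t>0$. Then $L_n$ satisfies the large
deviation principle on $D_{\cP(E)}(\bR^+)$ with good rate function
\begin{equation*}
I(\nu)=\begin{cases}
R(\nu(0)\,|\,\PR_0)+J(\nu) & \text{if } \nu\in C_{\cP(E)}(\bR^+),\\
\infty & \text{otherwise.}
\end{cases}
\end{equation*}
\end{theorem}

We call $X$ a \emph{Feller process} if $E$ is locally compact and
$\{S(t)\}_{t\geq0}$ is a strongly continuous semigroup on $C_0(E)$, the
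continuous functions vanishing at infinity. For compact $E$, this space is
$C(E)$. Feller processes satisfy the hypothesis of Theorem \ref{theorem:LDP}, see
\cite[Proposition 4.1.7 and Theorem 4.3.12]{EK86}. If $(A,\cD(A))$ is the
generator of the semigroup, the Hamiltonian is
\begin{equation*}
Hf:=e^{-f}A(e^f-1),\qquad \cD(H):=\{f\in C_0(E)\,|\,e^f-1\in\cD(A)\}.
\end{equation*}
This is $e^{-f}Ae^f$ with the convention $A1=0$. A \emph{core} is a linear
subspace of $\cD(A)$ that is dense for the norm $\vn{f}+\vn{Af}$. Every core is
uniformly dense in $C_0(E)$.

\begin{condition} \label{condition:core}
$D$ is a core for $A$, equipped with a vector space topology $\tau_D$, such that
\begin{enumerate}[(a)]
\item a function $f\in C_0(E)$ belongs to $D$ if and only if $e^f-1$ does,
\item $(D,\tau_D)$ has a countable dense subset $D_0$,
\item $H:(D,\tau_D)\to(C_0(E),\vn{\cdot})$ is continuous.
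\end{enumerate}
\end{condition}

\begin{remark} \label{remark:comparison}
The hypotheses of \cite[Theorem 2.8]{Kr18} imply Condition \ref{condition:core}.
It is assumed there that $D$ is closed under composition with functions $\phi$
that vanish at $0$ and are smooth on the closure of the range. Taking
$\phi(x)=e^x-1$ and $\phi(x)=\log(1+x)$ gives (a). Separability is assumed too.
It is further assumed that $\tau_D$ is finer than the norm topology, that
$f\mapsto\phi\circ f$ is $\tau_D$ continuous on the functions with range in a
given compact interval, and that $A:(D,\tau_D)\to C_0(E)$ is continuous. Hence
$f\mapsto e^{-f}$ and $f\mapsto A(e^f-1)$ are continuous into
$(C_b(E),\vn{\cdot})$ on each of the $\tau_D$ open sets
$\{f\in D\,|\,\vn{f}<r\}$, which gives (c).

We do not use the other assumptions of \cite{Kr18}, in particular that $D$ is
barrelled and that $H$ is bounded on all multiples of one barrel.
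\end{remark}

Let $D'$ be the continuous dual of $(D,\tau_D)$, with pairing $\ip{f}{u}$. The
next definition is that of \cite{Kr18}.

\begin{definition} \label{definition:AC}
A trajectory $\nu\in C_{\cP(E)}(\bR^+)$ is \emph{absolutely continuous}, written
$\nu\in\AC$, if there is a map $\dot\nu:\bR^+\to D'$ such that for each $f\in D$
the function $s\mapsto\ip{f}{\dot\nu(s)}$ is measurable and locally integrable,
and
\begin{equation*}
\ip{f}{\nu(t)-\nu(0)}=\int_0^t\ip{f}{\dot\nu(s)}\,\dd s,\qquad t\geq0 .
\end{equation*}
The \emph{Lagrangian} $\cL:\cP(E)\times D'\to[0,\infty]$ is
\begin{equation*}
\cL(\mu,u):=\sup_{f\in D}\big\{\ip{f}{u}-\ip{Hf}{\mu}\big\}.
\end{equation*}
\end{definition}

Outside a null set of times, two choices of $\dot\nu$ agree on $D_0$ and hence
on $D$. By Condition \ref{condition:core} (c), the supremum defining $\cL$ may be
restricted to $D_0$. Thus $s\mapsto\cL(\nu(s),\dot\nu(s))$ is measurable and its
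integral depends only on $\nu$. We can now state the main theorem, which
contains \cite[Theorem 2.8]{Kr18} by Remark \ref{remark:comparison}.

\begin{theorem} \label{theorem:main}
Let $X$ be a Feller process and let $(D,\tau_D)$ satisfy Condition
\ref{condition:core}. Then the rate function of Theorem \ref{theorem:LDP} is
\begin{equation*}
I(\nu)=\begin{cases}
R(\nu(0)\,|\,\PR_0)+\int_0^\infty\cL(\nu(s),\dot\nu(s))\,\dd s
& \text{if } \nu\in\AC,\\
\infty & \text{otherwise.}
\end{cases}
\end{equation*}
\end{theorem}

\section{The operators \texorpdfstring{$V(t)$ and $H$}{V(t) and H}}
\label{section:operators}

\subsection{Test functions for \texorpdfstring{$I_t$}{It}}

\begin{lemma} \label{lemma:test_functions}
The supremum in \eqref{eqn:def_It} does not change if $C_b(E)$ is replaced by
$B_b(E)$ or, for locally compact $E$, by a uniformly dense subset of $C_0(E)$.
\end{lemma}

\begin{proof}
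If $\vn{f},\vn{g}\leq M$, then $|V(t)f-V(t)g|\leq e^{2M}S(t)|f-g|$. On uniformly
bounded sets of functions, the expression in braces in \eqref{eqn:def_It} is
therefore continuous in $L^1(m)$, where $m$ is the finite measure given by
$\ip{f}{m}=\ip{f}{\mu_2}+\ip{S(t)f}{\mu_1}$. Every $f\in B_b(E)$ is the $L^1(m)$
limit of a uniformly bounded sequence in $C_b(E)$. If $E$ is locally compact, the
sequence can be chosen in $C_0(E)$, and then in any uniformly dense subset of
$C_0(E)$.
\end{proof}

\subsection{The semigroup and its generator}

From here until the end of Section \ref{section:proof}, we assume the hypotheses
of Theorem \ref{theorem:main}. Note that $D\subseteq\cD(H)$ and that
$V(s)V(t)=V(s+t)$.

\begin{lemma} \label{lemma:semigroup}
Let $f\in\cD(H)$.
\begin{enumerate}[(a)]
\item We have $V(t)f\in\cD(H)$ for all $t \geq 0$, the map $t\mapsto HV(t)f$ is
norm continuous, and $V(t)f-f=\int_0^tHV(s)f\,\dd s$.
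\item There are $f_n\in D$ with $\vn{f_n-f}+\vn{Hf_n-Hf}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=e^f-1\in\cD(A)$. Then $V(t)f=\log(1+S(t)g)$, where $S(t)g\in\cD(A)$ and
$1+S(t)g\geq e^{-\vn{f}}$. So $V(t)f\in\cD(H)$. Since
$\frac{\dd}{\dd t}S(t)g=AS(t)g=S(t)Ag$, we have at every point of $E$
\begin{equation*}
\frac{\dd}{\dd t}V(t)f=HV(t)f=\frac{S(t)Ag}{1+S(t)g}.
\end{equation*}
The right-hand side is norm continuous in $t$, which proves (a).

For (b), choose $g_n\in D$ with $g_n\to g$ and $Ag_n\to Ag$ uniformly. For large
$n$ we have $1+g_n\geq\frac12e^{-\vn{f}}$, and $f_n:=\log(1+g_n)$ lies in $D$ by
Condition \ref{condition:core} (a). Then $f_n\to f$ and
$Hf_n=Ag_n/(1+g_n)\to Hf$ uniformly.
\end{proof}

\subsection{Two Riemann sums}

Fix $\nu\in C_{\cP(E)}(\bR^+)$. For $0\leq a<b$ and $f\in\cD(H)$, define
\begin{align*}
\Gamma_{a,b}(f)&:=\ip{f}{\nu(b)}-\ip{V(b-a)f}{\nu(a)},\\
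\Lambda_{a,b}(f)&:=\ip{f}{\nu(b)-\nu(a)}-\int_a^b\ip{Hf}{\nu(s)}\,\dd s .
\end{align*}
The first quantity is the one maximised in $I_{b-a}$. For $\nu\in\AC$ and
$f \in D$, the second is the time integral of the one maximised in $\cL$. Each
can be recovered from the other.

\begin{lemma} \label{lemma:Riemann}
Let $f\in\cD(H)$ and $0\leq a<b$, and write $t_i=a+i(b-a)/n$. Then
\begin{align}
\Lambda_{a,b}(f)&=\lim_{n\to\infty}\sum_{i=1}^n\Gamma_{t_{i-1},t_i}(f),
\label{eqn:Lambda_from_Gamma}\\
\Gamma_{a,b}(f)&=\lim_{n\to\infty}\sum_{i=1}^n
\Lambda_{t_{i-1},t_i}\big(V(b-t_i)f\big). \label{eqn:Gamma_from_Lambda}
\end{align}
\end{lemma}

\begin{proof}
By telescoping, we have for every $n$
\begin{equation*}
\Lambda_{a,b}(f)=\sum_{i=1}^n\Lambda_{t_{i-1},t_i}(f),\qquad
\Gamma_{a,b}(f)=\sum_{i=1}^n\Gamma_{t_{i-1},t_i}\big(V(b-t_i)f\big).
\end{equation*}
It remains to show that exchanging $\Gamma$ and $\Lambda$ changes each term by
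$o(1/n)$, uniformly in $i$. Put $k(r,t):=\ip{HV(r)f}{\nu(t)}$. By Lemma
\ref{lemma:semigroup} (a) and the weak continuity of $\nu$, the function $k$ is
jointly continuous, and
\begin{equation*}
\Gamma_{t,t+\delta}\big(V(r)f\big)-\Lambda_{t,t+\delta}\big(V(r)f\big)
=\int_0^\delta\big[k(r,t+s)-k(r+s,t)\big]\,\dd s .
\end{equation*}
As $k$ is uniformly continuous on $[0,2b]^2$, this is $o(\delta)$ uniformly in
$r,t\in[0,b]$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}} \label{section:proof}

\subsection{The first inequality}

\begin{proposition} \label{proposition:first}
If $\nu\in\AC$, then $J(\nu)\leq\int_0^\infty\cL(\nu(s),\dot\nu(s))\,\dd s$.
\end{proposition}

\begin{proof}
By Definition \ref{definition:AC}, we have for all $0\leq a<b$ and $f\in D$
\begin{equation*}
\Lambda_{a,b}(f)=\int_a^b\big[\ip{f}{\dot\nu(s)}-\ip{Hf}{\nu(s)}\big]\,\dd s
\leq\int_a^b\cL(\nu(s),\dot\nu(s))\,\dd s .
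\end{equation*}
By Lemma \ref{lemma:semigroup} (b), the bound on $\Lambda_{a,b}(f)$ extends to
all $f\in\cD(H)$. We may thus apply it to each term in
\eqref{eqn:Gamma_from_Lambda}. Together with Lemma \ref{lemma:test_functions},
this gives
\begin{equation*}
I_{b-a}(\nu(b)\,|\,\nu(a))=\sup_{f\in D}\Gamma_{a,b}(f)
\leq\int_a^b\cL(\nu(s),\dot\nu(s))\,\dd s .
\end{equation*}
Summing over the intervals of a partition proves the claim.
\end{proof}

\subsection{The second inequality}

\begin{proposition} \label{proposition:second}
If $\nu\in C_{\cP(E)}(\bR^+)$ and $J(\nu)<\infty$, then $\nu\in\AC$ and
$\int_0^\infty\cL(\nu(s),\dot\nu(s))\,\dd s\leq J(\nu)$.
\end{proposition}

\begin{proof}
Let $F(0)=0$, and for $t>0$ let $F(t)$ be the supremum in \eqref{eqn:def_J}
restricted to partitions with $t_k=t$. Appending $b$ to a partition that ends in
$a<b$ shows that
\begin{equation*}
F(a)+I_{b-a}(\nu(b)\,|\,\nu(a))\leq F(b)\leq J(\nu).
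\end{equation*}
So $F$ is non-decreasing, and $\Gamma_{a,b}(f)\leq F(b)-F(a)$ for all $a<b$ and
$f\in D$. Applying this to each term in \eqref{eqn:Lambda_from_Gamma}, we obtain
\begin{equation} \label{eqn:key}
\Lambda_{a,b}(f)\leq F(b)-F(a),\qquad f\in D,\ 0\leq a<b .
\end{equation}
Put $\kappa(f):=\vn{Hf}\vee\vn{H(-f)}$. Using \eqref{eqn:key} for $f$ and $-f$
gives
\begin{equation} \label{eqn:increment}
|\ip{f}{\nu(b)-\nu(a)}|\leq F(b)-F(a)+(b-a)\kappa(f).
\end{equation}

\textit{Step 1: absolute continuity of $t\mapsto\ip{f}{\nu(t)}$.}
Let $f\in D$ and $c>0$. For finitely many non-overlapping intervals $[a_j,b_j]$,
inequality \eqref{eqn:increment} for $cf$ yields
\begin{equation*}
\sum_j|\ip{f}{\nu(b_j)-\nu(a_j)}|
\leq\frac{J(\nu)}{c}+\frac{\kappa(cf)}{c}\sum_j(b_j-a_j).
\end{equation*}
Choosing first $c$ large and then $\sum_j(b_j-a_j)$ small, we see that
$t\mapsto\ip{f}{\nu(t)}$ is absolutely continuous.

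\smallskip

\textit{Step 2: the velocity.}
By Lebesgue's theorem, there is a Borel set $Z\subseteq(0,\infty)$ of full
measure on which $F$ and the countably many functions $\ip{g}{\nu(\cdot)}$,
$g\in D_0$, have finite derivatives. Fix $t\in Z$ and consider the linear
functionals
\begin{equation*}
q_\delta(f):=\delta^{-1}\ip{f}{\nu(t+\delta)-\nu(t)},\qquad f \in D,\ \delta>0 .
\end{equation*}
As $H$ is continuous and $H0=0$, the set $\cN:=\{f\in D\,|\,\kappa(f)<1\}$ is a
neighbourhood of $0$. By \eqref{eqn:increment},
\begin{equation} \label{eqn:bound_on_N}
\limsup_{\delta\downarrow0}|q_\delta(f)|\leq F'(t)+1,\qquad f\in\cN .
\end{equation}
Given $f\in D$ and $\varepsilon>0$, choose $g\in D_0$ with
$f-g\in\varepsilon\cN$. Since $q_\delta(g)$ converges, \eqref{eqn:bound_on_N}
shows that the upper and lower limits of $q_\delta(f)$ are finite and differ by
at most $2\varepsilon(F'(t)+1)$. Hence
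\begin{equation*}
\ip{f}{u(t)}:=\lim_{\delta\downarrow0}q_\delta(f)
\end{equation*}
exists for every $f\in D$. The functional $u(t)$ is linear, and it is bounded on
$\cN$ by \eqref{eqn:bound_on_N}, so $u(t)\in D'$. Set $u(t)=0$ for $t\notin Z$.

For each $f\in D$, the function $\ip{f}{u(\cdot)}$ is measurable, and it is
almost everywhere the derivative of the absolutely continuous function
$\ip{f}{\nu(\cdot)}$. Therefore $\nu\in\AC$ with $\dot\nu=u$.

\smallskip

\textit{Step 3: the action.}
Let $t\in Z$. Take $[a,b]=[t,t+\delta]$ in \eqref{eqn:key}, divide by $\delta$
and let $\delta\downarrow0$. Since $s\mapsto\ip{Hf}{\nu(s)}$ is continuous,
\begin{equation*}
\ip{f}{\dot\nu(t)}-\ip{Hf}{\nu(t)}\leq F'(t)\qquad\text{for all } f\in D .
\end{equation*}
Thus $\cL(\nu(t),\dot\nu(t))\leq F'(t)$ on $Z$. As $F$ is non-decreasing,
$\int_0^TF'(t)\,\dd t\leq F(T)-F(0)\leq J(\nu)$ for every $T$, which completes
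the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
For $\nu\in\AC$, the two propositions give
$J(\nu)=\int_0^\infty\cL(\nu(s),\dot\nu(s))\,\dd s$. For continuous
$\nu\notin\AC$, Proposition \ref{proposition:second} gives $J(\nu)=\infty$. Now
insert this in the formula of Theorem \ref{theorem:LDP}.
\end{proof}

\section{Examples} \label{section:examples}

By Remark \ref{remark:comparison}, Theorem \ref{theorem:main} covers the
diffusions, L\'evy processes, jump processes with bounded rates and interacting
particle systems of \cite[Section 5]{Kr18}. We add a case that is left open in
\cite[Section 5.4]{Kr18}.

Consider a Feller process for which the space $D=C_c(E)$ of compactly supported
continuous functions is a core, with
\begin{equation*}
Af(x)=\lambda(x)\int\big[f(y)-f(x)\big]\,p(x,\dd y),\qquad f\in D .
\end{equation*}
Here $p$ is a probability kernel and $\lambda\geq0$ is continuous, but possibly
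unbounded. Sufficient conditions for this situation are given in
\cite[Theorem 8.3.1]{EK86}. Let $\tau_D$ be the topology of the norm
\begin{equation*}
\vn{f}_D:=\vn{f}+\sup_x\lambda(x)\int\big(|f(y)|+|f(x)|\big)\,p(x,\dd y).
\end{equation*}
The supremum equals $\vn{A|f|+2\lambda|f|}$ and is therefore finite.

\begin{proposition}
The space $(D,\vn{\cdot}_D)$ satisfies Condition \ref{condition:core}, so that
Theorem \ref{theorem:main} applies.
\end{proposition}

\begin{proof}
Part (a) holds because $f$ and $e^f-1$ have the same support. If $K$ is compact
and $0\leq\chi\in D$ equals $1$ on $K$, then $\vn{f}_D\leq\vn{\chi}_D\vn{f}$ for
all $f\in D$ supported in $K$. These functions thus form a separable subspace,
and (b) follows by exhausting $E$ with a sequence of relatively compact open
sets. Finally,
\begin{equation*}
Hf(x)=\lambda(x)\int\big[e^{f(y)-f(x)}-1\big]\,p(x,\dd y),
\end{equation*}
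so $\vn{Hf-Hg}\leq e^{2M}\vn{f-g}_D$ whenever $\vn{f},\vn{g}\leq M$. This gives
(c).
\end{proof}

\section{Appendix: From Sanov's theorem to Theorem \ref{theorem:LDP}}
\label{section:appendix}

Here $E$ is any Polish space. The route is that of \cite{DG87} and
\cite[Section 6]{Kr18}, and we claim no novelty for it. We use the following
standard results, in which $\Omega$ is Polish and $\PR\in\cP(\Omega)$.

\begin{enumerate}[(i)]
\item \emph{Sanov's theorem} \cite[Theorem 6.2.10]{DZ98}. The empirical measures
of independent samples from $\PR$ satisfy the large deviation principle on
$\cP(\Omega)$ with the convex good rate function $R(\cdot\,|\,\PR)$.
\item \emph{The contraction principle} \cite[Theorem 4.2.1 and Remark (c)]{DZ98}.
Suppose that a large deviation principle holds with a good rate function, and
that a Borel map between metric spaces is continuous at each point where this
function is finite. Then the images satisfy the large deviation principle, with
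the good rate function obtained by taking the infimum over preimages.
\item \emph{Entropy duality} \cite[Proposition 1.4.2 and Lemma 1.4.3]{DE97}. For
$\bQ\in\cP(\Omega)$ and $G\in B_b(\Omega)$ respectively,
\begin{align*}
R(\bQ\,|\,\PR)&=\sup_{G\in B_b(\Omega)}\big\{\ip{G}{\bQ}-\log\ip{e^G}{\PR}\big\},\\
\log\ip{e^G}{\PR}&=\sup_{\bQ\in\cP(\Omega)}\big\{\ip{G}{\bQ}-R(\bQ\,|\,\PR)\big\}.
\end{align*}
\item \emph{Convex duality} \cite[Lemma 4.5.8]{DZ98}. A convex lower
semi-continuous function from a locally convex Hausdorff space to
$(-\infty,\infty]$ is the Legendre transform of its Legendre transform.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theorem:LDP}]
Let $\Omega=D_E(\bR^+)$. For $\bQ\in\cP(\Omega)$, write $\bQ_t$ for the marginal
at time $t$, and put $\Phi(\bQ):=(\bQ_t)_{t\geq0}$. Then
$L_n=\Phi(\frac1n\sum_{i\leq n}\delta_{X^i})$.

\smallskip

\textit{Step 1: contraction.}
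By dominated convergence, $\Phi(\bQ)\in D_{\cP(E)}(\bR^+)$. The map $\Phi$ is
Borel, because the coordinates generate the Borel sets of a Skorokhod space
\cite[Proposition 3.7.1]{EK86} and $\bQ\mapsto\ip{G}{\bQ}$ is Borel for each
$G\in B_b(\Omega)$.

Suppose that $\bQ\ll\PR$. For each $t$, paths are then $\bQ$ almost surely
continuous at $t$, so $\Phi(\bQ)$ is a continuous trajectory. Let
$\bQ^n\to\bQ$ and $t_n\to t$. By Skorokhod's representation theorem, there are
$Y^n$ and $Y$ with laws $\bQ^n$ and $\bQ$ such that $Y^n\to Y$ almost surely.
Since $Y$ is almost surely continuous at $t$, we get $Y^n(t_n)\to Y(t)$ almost
surely \cite[Proposition 3.6.5]{EK86}, and so $\bQ^n_{t_n}\to\bQ_t$. It follows
that $\Phi(\bQ^n)\to\Phi(\bQ)$ locally uniformly. In particular, $\Phi$ is
continuous at $\bQ$.

By (i) and (ii), $L_n$ satisfies the large deviation principle with the good
rate function
\begin{equation*}
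\tilde I(\nu):=\inf\{R(\bQ\,|\,\PR)\,|\,\Phi(\bQ)=\nu\},
\end{equation*}
which is infinite outside $C_{\cP(E)}(\bR^+)$.

\smallskip

\textit{Step 2: reduction to finitely many times.}
For $\pi=\{0=t_0<\dots<t_k\}$ and $\mu=(\mu_0,\dots,\mu_k)\in\cM(E)^{k+1}$, set
\begin{equation*}
I^\pi(\mu):=\inf\{R(\bQ\,|\,\PR)\,|\,\bQ_{t_i}=\mu_i\text{ for all } i\}.
\end{equation*}
This function is convex. By Step 1, each map $\bQ\mapsto\bQ_t$ is continuous on
the compact sets $K_c:=\{R(\cdot\,|\,\PR)\leq c\}$. Hence the infimum is attained
when it is finite, and $\{I^\pi\leq c\}$ is compact as a continuous image of
$K_c$. Moreover,
\begin{equation} \label{eqn:projective}
\tilde I(\nu)=\sup_\pi I^\pi(\nu(t_0),\dots,\nu(t_k)).
\end{equation}
The inequality $\geq$ is clear. If the supremum equals $c<\infty$, then the
compact sets $\{\bQ\in K_c\,|\,\bQ_t=\nu(t)\text{ for all }t\in\pi\}$ have the
finite intersection property, and a common element shows that
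$\tilde I(\nu)\leq c$.

\smallskip

\textit{Step 3: the Markov property.}
By (iv) and the second formula in (iii),
\begin{equation*}
I^\pi(\mu)=\sup_{f_0,\dots,f_k\in C_b(E)}\Big\{\sum_{i=0}^k\ip{f_i}{\mu_i}
-\log\bE\Big[e^{\sum_{i=0}^kf_i(X(t_i))}\Big]\Big\}.
\end{equation*}
By (iii), the expression in braces is at most $I^\pi(\mu)$ also for
$f_i\in B_b(E)$, so we may take the supremum over $B_b(E)^{k+1}$. The
substitution
\begin{equation*}
g_k=f_k,\qquad g_{i-1}=f_{i-1}+V(t_i-t_{i-1})g_i,\quad i=k,\dots,1,
\end{equation*}
is a bijection of this set. By the Markov property, the expectation equals
$\ip{e^{g_0}}{\PR_0}$, and the expression in braces becomes
\begin{equation*}
\ip{g_0}{\mu_0}-\log\ip{e^{g_0}}{\PR_0}
+\sum_{i=1}^k\big[\ip{g_i}{\mu_i}-\ip{V(t_i-t_{i-1})g_i}{\mu_{i-1}}\big].
\end{equation*}
We maximise over each $g_i$ separately. For $\mu\in\cP(E)^{k+1}$, (iii) and
Lemma \ref{lemma:test_functions} give
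\begin{equation*}
I^\pi(\mu)=R(\mu_0\,|\,\PR_0)+\sum_{i=1}^kI_{t_i-t_{i-1}}(\mu_i\,|\,\mu_{i-1}).
\end{equation*}
Together with \eqref{eqn:projective}, this shows that $\tilde I=I$.
\end{proof}

\end{document}
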